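\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A short proof of the Kemkes--Wormald bound\\ on the longest cycle of a supercritical random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M=n/2+s$, where $n^{2/3}=o(s)$ and $s=o(n)$. Kemkes and Wormald proved that the longest cycle of $G(n,M)$ has length at most $(6.958+o(1))s^2/n$ with probability tending to $1$. We give a short proof, which also lowers the constant to $4\sqrt3=6.928\ldots$. We condition on the numbers of vertices and edges of the $2$-core, and bound the expected number of long cycles.
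\end{abstract}

\section{Introduction}

Let $G(n,M)$ be the uniformly random graph on $[n]=\{1,\dots,n\}$ with $M$ edges. Throughout,
\[
M=n/2+s,\qquad n^{2/3}=o(s),\qquad s=o(n),
\]
and a.a.s.\ means with probability tending to $1$ as $n\to\infty$. All graphs are simple. We write $L(G)$ for the length of a longest cycle of $G$. The \emph{core} of a graph is its maximal subgraph of minimum degree at least $2$; it contains every cycle. The \emph{excess} of a graph is its number of edges minus its number of vertices.

\paragraph{Previous results.}
{\L}uczak \cite{L91} proved that $L(G(n,M))$ lies a.a.s.\ between $(16/3+o(1))s^2/n$ and $(7.496+o(1))s^2/n$. Kim and Wormald announced the lower constant $6$ (see \cite{KW}), and Anastos \cite{An} raised it to $6.325$. Kemkes and Wormald \cite{KW} lowered the upper constant to $6.958$. To our knowledge this is the best previous upper bound (see \cite{An,DE}), and theirs is the only previous proof of it. Finding the correct constant is an open problem \cite[Open Question~5.1.3]{Kr}.

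\paragraph{What is new.}
We give a much shorter proof of the Kemkes--Wormald theorem, for the same range of $s$ and with a smaller constant.

\begin{theorem}\label{main}
Let $M=n/2+s$ with $n^{2/3}=o(s)$ and $s=o(n)$. Then a.a.s.
\[
L(G(n,M))\le \bigl(4\sqrt3+o(1)\bigr)\frac{s^2}{n},\qquad\text{where } 4\sqrt3=6.928\ldots<6.958 .
\]
\end{theorem}

By conditioning on the number of edges, one gets the bound $(\sqrt3+o(1))\varepsilon^2n$ for $G(n,p)$ with $p=(1+\varepsilon)/n$, $\varepsilon\to0$ and $\varepsilon^3n\to\infty$. The previous constant in this form was $1.7395$.

The main step concerns a uniformly random core. Let $\cC(v,k)$ be the set of graphs on $[v]$ with $v+k$ edges and minimum degree at least $2$. These graphs need not be connected.

\begin{theorem}\label{core}
For every $\alpha\in(\sqrt3/2,1)$ there are $\delta>0$ and $q\in(0,1)$ with the following property. If $1\le k\le\delta v$ and $H$ is uniformly random in $\cC(v,k)$, then
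\[
\Prob\bigl(L(H)\ge\alpha v\bigr)\le 50\,q^{k-1}.
\]
\end{theorem}

The proof in \cite{KW} contracts the paths of the core to the weighted edges of a kernel. It shows that the kernel is nearly cubic and has few short cycles, that the weights are approximately independent exponentials, and that sums of local functions of the weights are concentrated. It then averages over copies of a nine-edge tree with optimised coefficients, which leads to a nine-dimensional integral. We need none of these steps. Theorem~\ref{core} follows from one first moment estimate, and $\sqrt3/2$ arises as the positive root of $(1-x)(1+2x)^2=1$.

Passing to the core is {\L}uczak's idea \cite{L91}. Computing the expected number of long cycles for given degrees is also standard: see Garmo \cite{Ga} for regular graphs, and Bianconi and Marsili \cite{BM} and Marinari and Semerjian \cite{MS} for general degrees. Our contribution is the observation that this expectation already beats the bound of \cite{KW} once the order and excess of the core are fixed, together with an estimate that treats all degree sequences at once.

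\paragraph{Results quoted.}
We use two classical facts. The first gives the size of the core. It is also quoted without proof in \cite{KW}, and it corresponds to the trivial constant $8$.

\begin{fact}[{\L}uczak \cite{L90,L91}; see also \cite{PW} and {\cite[Section~5.4]{JLR}}]\label{size}
A.a.s.\ exactly one component of $G(n,M)$ has more than one cycle. The core of this component has $(8+o(1))s^2/n$ vertices and excess $(16/3+o(1))s^3/n^2$.
\end{fact}

The second is the usual count of graphs with given degrees. Let $g(\mathbf d)$ be the number of graphs on $[v]$ with degrees $d_1,\dots,d_v\ge0$, where $\sum_i d_i=2m$. There are $(2m-1)!!=1\cdot3\cdots(2m-1)$ pairings of $2m$ half-edges, and each graph arises from exactly $\prod_i d_i!$ of them. Hence, for every degree sequence,
\begin{equation}\label{pair}
g(\mathbf d)\le\frac{(2m-1)!!}{\prod_i d_i!}.
\end{equation}

\begin{fact}[Bender and Canfield \cite{BC}; Bollob\'as \cite{Bo}]\label{count}
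If every $d_i$ is $2$ or $3$, then, as $v\to\infty$, the ratio of the left side of \eqref{pair} to the right side is $e^{-\lambda-\lambda^2}+o(1)$, where $\lambda=\frac1{2m}\sum_i\binom{d_i}2\le1$. In particular, the ratio is at least $1/8$ once $v$ exceeds an absolute constant.
\end{fact}

\section{Proof of Theorem \ref{core}}

Put $m=v+k$ and $(v)_\ell=v(v-1)\cdots(v-\ell+1)$. We take $\delta$ small, so that $k/v$ is small and $v\ge1/\delta$ is large.

\paragraph{The number of graphs.}
Count only the graphs with $2k$ vertices of degree $3$ and $v-2k$ vertices of degree $2$. By Fact~\ref{count},
\begin{equation}\label{lower}
|\cC(v,k)|\ge\frac18\binom v{2k}\frac{(2m-1)!!}{2^v\,3^{2k}}.
\end{equation}

\paragraph{The number containing a given cycle.}
Fix a cycle $C$ of length $\ell$ in the complete graph on $[v]$. A graph in $\cC(v,k)$ has degrees $2+a_i$, where $a_i\ge0$ and $\sum_i a_i=2k$. If it contains $C$, then deleting the edges of $C$ leaves a graph with $m-\ell$ edges, in which vertex $i$ has degree $a_i$ if it lies on $C$ and degree $a_i+2$ otherwise. Summing \eqref{pair} over all $(a_1,\dots,a_v)$, we see that the number of graphs in $\cC(v,k)$ containing $C$ is at most
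\[
(2m-2\ell-1)!!\;[z^{2k}]\Biggl(\sum_{a\ge0}\frac{z^a}{a!}\Biggr)^{\ell}\Biggl(\sum_{a\ge0}\frac{z^a}{(a+2)!}\Biggr)^{v-\ell},
\]
where $[z^{2k}]$ extracts the coefficient of $z^{2k}$. Write $\preceq$ for coefficientwise inequality. Since $a!\ge1$ and $(a+2)!\ge2\cdot3^a$,
\[
\sum_{a\ge0}\frac{z^a}{a!}=\bigl(e^{z/3}\bigr)^3\preceq(1-z/3)^{-3},
\qquad
\sum_{a\ge0}\frac{z^a}{(a+2)!}\preceq\frac12(1-z/3)^{-1}.
\]
The product above is therefore $\preceq 2^{\ell-v}(1-z/3)^{-(v+2\ell)}$. So the number of graphs in $\cC(v,k)$ containing $C$ is at most
\begin{equation}\label{upper}
\binom{v+2\ell+2k-1}{2k}\frac{(2m-2\ell-1)!!}{2^{v-\ell}\,3^{2k}}.
\end{equation}

\paragraph{The first moment.}
For $3\le\ell\le v$, let $X_\ell$ be the number of cycles of length $\ell$ in $H$. There are $(v)_\ell/(2\ell)$ choices for $C$. Dividing \eqref{upper} by \eqref{lower} gives
\[
\E X_\ell\le\frac4\ell\cdot
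\frac{2^\ell\,(v)_\ell}{(2m-1)(2m-3)\cdots(2m-2\ell+1)}\cdot
\frac{\binom{v+2\ell+2k-1}{2k}}{\binom v{2k}}.
\]
Put $x=\ell/v$. The middle factor is at most
\[
\frac{(v)_\ell}{(m-1)_\ell}
=\prod_{j=v+1}^{m-1}\Bigl(1-\frac\ell j\Bigr)
\le\Bigl(1-\frac\ell m\Bigr)^{k-1}
=\bigl(1-x+O(k/v)\bigr)^{k-1},
\]
where the first equality follows from $(j-1)_\ell/(j)_\ell=1-\ell/j$. The last factor is at most
\[
\Bigl(\frac{v+2\ell+2k}{v-2k}\Bigr)^{2k}=\bigl(1+2x+O(k/v)\bigr)^{2k}.
\]
The implied constants are absolute. For small $\delta$ we have $(1+2x+O(k/v))^2\le10$, and so
\begin{equation}\label{moment}
\E X_\ell\le\frac{40}{\ell}\bigl(f(x)+O(k/v)\bigr)^{k-1},
\qquad f(x)=(1-x)(1+2x)^2=1+3x-4x^3 .
\end{equation}

The function $f$ is strictly decreasing on $[1/2,1]$, and $f(\sqrt3/2)=1$. Choose $q$ with $f(\alpha)<q<1$. If $\delta$ is small enough, the base of the power in \eqref{moment} is at most $q$ for all $x\in[\alpha,1]$. Then
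\[
\Prob\bigl(L(H)\ge\alpha v\bigr)\le\sum_{\alpha v\le\ell\le v}\E X_\ell
\le v\cdot\frac{40}{\alpha v}\,q^{k-1}\le50\,q^{k-1}.
\]
This proves Theorem~\ref{core}.\qed

\section{Proof of Theorem \ref{main}}

Fact~\ref{size} does not count the components of the core that are cycles. These are known to be negligible \cite{L91}, but a standard switching argument shows this in a few lines, so we include it.

\begin{lemma}\label{switch}
Let $k\ge1$, let $H$ be uniformly random in $\cC(v,k)$, and let $Z(H)$ be the number of vertices in components of $H$ that are cycles. Then $\E Z(H)\le v/(2k)$.
\end{lemma}

\begin{proof}
Given $H$, choose a cycle component and list its vertices in cyclic order as $x_1,\dots,x_t$. There are $2Z(H)$ such lists. Choose also an ordered pair $(b,c)$ of adjacent vertices with $\deg b\ge3$. There are at least $\sum_i(\deg i-2)=2k$ such pairs. Replace the edges $bc$ and $x_tx_1$ by $cx_1$ and $x_tb$. The two old edges lie in different components, so the new graph $H'$ is simple. It has the same degrees as $H$, so $H'\in\cC(v,k)$.

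From $H'$ and the pair $(c,x_1)$ we can recover $H$ and both choices: step from $c$ to $x_1$ and keep walking until the next vertex of degree at least $3$, which reveals $x_1,\dots,x_t,b$. As $x_1$ has degree $2$, each $H'$ has at most $2v$ possible pairs $(c,x_1)$. Hence $\sum_H 2Z(H)\cdot2k\le2v\,|\cC(v,k)|$.
\end{proof}

Now let $H$ be the core of $G=G(n,M)$. Let $U$ be its vertex set, $v=|U|$, and $k$ its excess. Then $L(G)=L(H)$.

The core is the induced subgraph that remains after repeatedly deleting vertices of degree at most $1$, and these deletions involve no edge inside $U$. So if we replace $G[U]$ by any other graph on $U$ with $v+k$ edges and minimum degree at least $2$, that graph becomes the core. This replacement is reversible and preserves the number of edges. Thus, conditional on $(v,k)$, the graph $H$ with its vertices relabelled in increasing order is uniform in $\cC(v,k)$.

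By Fact~\ref{size}, a.a.s.\ all components of $H$ but one are cycles, and
\begin{equation}\label{vk}
v-Z(H)=(8+o(1))\frac{s^2}n,\qquad k=\Bigl(\frac{16}3+o(1)\Bigr)\frac{s^3}{n^2}.
\end{equation}
In particular, the pair $(v,k)$ a.a.s.\ satisfies
\begin{equation}\label{good}
k\ge s^3/n^2\qquad\text{and}\qquad k/v\le s/n .
\end{equation}
Recall that $s^3/n^2\to\infty$ and $s/n\to0$.

Fix $\alpha\in(\sqrt3/2,1)$, and condition on any value of $(v,k)$ satisfying \eqref{good}. For large $n$, Theorem~\ref{core} shows that $L(H)\ge\alpha v$ has probability at most $50q^{k-1}$. By Lemma~\ref{switch} and Markov's inequality, $Z(H)\ge v/\sqrt k$ has probability at most $1/(2\sqrt k)$. Both bounds tend to $0$ uniformly over these values of $(v,k)$.

Removing the conditioning, we find that a.a.s.\ $L(G)<\alpha v$ and $Z(H)=o(v)$. By \eqref{vk}, it follows that a.a.s.\ $v=(8+o(1))s^2/n$ and
\[
L(G)\le(8\alpha+o(1))\frac{s^2}n .
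\]
Since $\alpha$ can be taken arbitrarily close to $\sqrt3/2$, Theorem~\ref{main} follows.\qed

\end{document}
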